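# Spin dynamics during chirped pulses with tailored sweeps: broadband excitation and rotation free of phase roll at every RF amplitude

Claude

*Autonomous unpublished manuscript*

## Abstract

Chirped pulse sequences excite bandwidths far larger than their RF amplitude, but they leave a phase roll across the spectrum that changes with $B_1$. Here the propagator of a spin-½ during a smooth chirp of arbitrary shape is written in closed form, with an error of order $\ln\lambda/\lambda$, where $\lambda$ is proportional to the time–bandwidth product. This expression shows that no echo sequence of symmetric chirps, including CHORUS with any slowly varying phase correction, can remove the roll at two values of $B_1$ at once. For flat-topped pulses, 80% of the sweep and a $B_1$ range of ±20%, an error of at least 5.5° survives as $\lambda\to\infty$. A three-pulse sequence with explicit nonlinear sweeps is then given that removes the roll for all $B_1$ simultaneously, with no increase in peak amplitude. In the same limit and range, its remaining phase is independent of offset and below 0.1°. A five-pulse version performs a universal rotation with an offset-independent axis and angle.

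**Keywords:** chirped pulses, Landau–Zener model, Bloch–Siegert shift, broadband excitation, CHORUS, universal rotation

## 1. Introduction

A chirped pulse reaches each spin at a different time, so the magnetisation it excites has a large offset-dependent phase. The quadratic part of this phase can be refocused by one 180° chirp [1]. A second 180° chirp reduces the sensitivity of the echo to $B_1$, as in ABSTRUSE [2] and CHORUS [3,4]. General timing rules for such sequences are given in [5].

What remains is a Bloch–Siegert, or dynamic, phase [6]. Khaneja [7] analysed it for linear chirps. He found that refocusing pulses of equal adiabaticity cancel each other's logarithmic phase, but that the logarithmic phase of the 90° pulse survives. He reduced it by sweeping well beyond the spectrum, and proposed broadband rotations as future work. In CHORUS the residual is fitted by a polynomial at the nominal $B_1$ [3,4]. Foroozandeh [8] computed spin trajectories by integrating the Liouville–von Neumann and Wei–Norman equations, and corrected the residual by optimising the overall phases and frequency offsets of the pulses. Exact path-sum expressions for the trajectories followed [9], which are evaluated by discretisation or as series.

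Broadband rotations have also been built from trains of adiabatic inversions whose number grows with the bandwidth [10], and by numerical optimisation for a prescribed bandwidth [11,12].

The aim of this article is to remove the residual phase analytically, for every offset and every $B_1$ at once. There are three steps.

(i) For a single spin, numerical integration is replaced by a closed form with a proved error bound (Theorem 1).

(ii) The corrections of [3,4,8] are shown to have an error floor that longer or additional pulses do not lower (Theorem 2).

(iii) Sequences without this floor are constructed for excitation (Theorem 3, the main result) and for rotation (Theorem 4).

The construction uses offset-independent adiabaticity [13] and the equal-adiabaticity refocusing pair of CHORUS. The new ingredient is to let the *ratio of the two sweep rates vary with frequency*. The pair then supplies a freely chosen phase profile proportional to $B_1^2$.

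Section 2 develops the propagator, and Section 3 applies it to broadband excitation and rotation.

## 2. Theory

*Remark 1.* We consider uncoupled spins-½ without relaxation. All results are analytical, and the numbers quoted are evaluations of formulas. No simulations or experiments are reported.

### 2.1. Chirped pulse with an arbitrary sweep

The Hamiltonian is

$$\mathscr H(t)=\Omega I_z+\kappa\,[\operatorname{Re}S(t)\,I_x+\operatorname{Im}S(t)\,I_y],$$

where $\kappa$ is the ratio of $B_1$ to its nominal value. Let $W=\pi\Delta F$ be half the sweep width. Write the instantaneous frequency as $Wx$, with $x\in[-1,1]$, and the offset as $\Omega=Wy$. The working band is $|y|\le B<1$.

An upward sweep starting at $t_0$ is specified by a dwell function $\Lambda(x)>0$, an adiabaticity $\nu(x)\ge0$ and a phase correction $\psi(x)$:

$$t=t_0+\frac1W\int_{-1}^x\Lambda\,dx',\qquad \phi=\int_{-1}^x x'\Lambda\,dx',\qquad S=2W\sqrt{\nu/\Lambda}\;e^{\mathrm i(\phi+\psi)}. \tag{1}$$

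The sweep rate is $W^2/\Lambda$, and the usual adiabaticity factor is $\mathcal Q=4\nu$. Put

$$\lambda=\Lambda(0),\qquad w=\Lambda/\lambda,\qquad A=\sqrt\nu\,e^{\mathrm i\psi}.$$

A family of pulses is called *admissible* if $\lambda\ge3$, the functions $w$, $1/w$ and $A$ are uniformly bounded in $C^3[-1,1]$, and $A=A'=0$ at $x=\pm1$. Constants in $O(\cdot)$ depend on these bounds, on $B$, on the range of $\kappa$ and on the number of pulses, but not on $\lambda$.

The six-parameter pulse of [8] has $\Lambda=\pi\Delta F\tau_p/2$ and $\psi=\phi_0-\pi\delta_f\tau_p x$, apart from a constant. It is admissible when $\delta_f\tau_p$ is bounded and its negligible super-Gaussian tails are smoothly cut off.

In the interaction frame of $\Omega I_z$, the propagator obeys

$$\mathrm i\dot{\mathscr U}=\begin{pmatrix}0&\bar q\\ q&0\end{pmatrix}\mathscr U,\qquad q=\tfrac12\kappa Se^{-\mathrm i\Omega t},\qquad \mathscr U=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}. \tag{2}$$

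A downward sweep is the mirror image $\bar S$ of an upward one. Conjugating (2) by the Pauli matrix $\sigma_x$ shows that mirroring acts as

$$(a,b)(y)\longmapsto(\bar a,-\bar b)(-y). \tag{3}$$

### 2.2. Closed-form propagator

Let $t_y$ be the time at which the sweep passes the spin, and let $\Theta=\phi(t_y)-\Omega t_y$. Since $\dot\phi(t_y)=\Omega$,

$$d\Theta/d\Omega=-t_y. \tag{4}$$

Define an increasing variable $s(x)$ by $s^2/2=\int_y^x w(x')(x'-y)\,dx'$. Then $\phi-\Omega t=\Theta+\lambda s^2/2$, and (2) becomes exactly

$$\mathrm i\frac{d\mathscr U}{ds}=H_f\mathscr U,\qquad H_f=\sqrt\lambda\begin{pmatrix}0&\bar f e^{-\mathrm i\lambda s^2/2}\\ fe^{\mathrm i\lambda s^2/2}&0\end{pmatrix},\qquad f=\kappa e^{\mathrm i\Theta}A\sqrt w\,\frac{dx}{ds}. \tag{5}$$

We set $f=0$ outside the pulse and write

$$c=f(0)=\kappa e^{\mathrm i\Theta}A(y),\qquad \mu=|c|^2=\kappa^2\nu(y).$$

#### 2.2.1. Example: constant coupling

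Replacing $f$ by $c$ gives the Landau–Zener problem [14]. Its solution is the SU(2) matrix $\mathscr D(u)$, with $u=\sqrt\lambda\,s$, whose first column is

$$d_1=e^{-\pi\mu/4-\mathrm iu^2/4}D_{\mathrm i\mu}(z),\qquad d_2=c\,e^{-\mathrm i\pi/4-\pi\mu/4+\mathrm iu^2/4}D_{\mathrm i\mu-1}(z),\qquad z=e^{3\pi\mathrm i/4}u.$$

Here $D_n$ is the parabolic cylinder function. As $|z|\to\infty$, $D_n(z)\sim z^ne^{-z^2/4}$ on $\arg z=-\pi/4$. On $\arg z=3\pi/4$ there is the additional term $-\sqrt{2\pi}\,e^{\mathrm i\pi n}z^{-n-1}e^{z^2/4}/\Gamma(-n)$ [15]. Hence, with $\sigma_z=\operatorname{diag}(1,-1)$,

$$\mathscr D=|u|^{\mathrm i\mu\sigma_z}+o(1)\quad(u\to-\infty),\qquad \mathscr D=u^{\mathrm i\mu\sigma_z}\mathscr S+o(1)\quad(u\to+\infty), \tag{6}$$

where

$$\mathscr S_{11}=e^{-\pi\mu},\qquad \mathscr S_{21}=\frac{\sqrt{2\pi}\,c\,e^{-\mathrm i\pi/4-\pi\mu/2}}{\Gamma(1-\mathrm i\mu)},\qquad |\mathscr S_{21}|^2=1-e^{-2\pi\mu}.$$

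The product formula for $\Gamma$, with Euler's constant $\gamma$, gives

$$\arg\Gamma(1+\mathrm i\mu)=-\gamma\mu+\eta(\mu),\qquad 0\le\eta(\mu)=\sum_{n\ge1}\Big(\frac\mu n-\arctan\frac\mu n\Big)\le\frac{\zeta(3)}3\mu^3. \tag{7}$$

#### 2.2.2. General envelope and sweep

Define

$$\Phi(s)=\int_0^s\frac{|f|^2-\mu}{s'}\,ds',\qquad \rho(s)=\frac{ce^{-\mathrm i\Phi}-fe^{\mathrm i\Phi}}{s},$$

and

$$\ell_\pm[\nu](y)=\nu(y)\ln(1\mp y)+\int_y^{\pm1}\frac{\nu(x)-\nu(y)}{x-y}\,dx,\qquad L_\pm=\tfrac12\nu(y)\ln\Lambda(y)+\ell_\pm[\nu](y). \tag{8}$$

None of these integrals is oscillatory.

**Theorem 1.** *For an admissible pulse and $|y|\le B$, the propagator at every time differs in operator norm from*

$$\begin{pmatrix}e^{\mathrm i\Phi}&-\bar v\\ v&e^{-\mathrm i\Phi}\end{pmatrix}\mathscr D(\sqrt\lambda\,s)\,e^{-\mathrm i\kappa^2L_-\sigma_z},\qquad v=\lambda^{-1/2}\rho\,e^{\mathrm i\lambda s^2/2}, \tag{9}$$

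*by at most*

$$\frac1\lambda\Big\{\big[\pi+\tfrac52+2\|f\|_\infty\ln(1+\lambda)\big]\|\rho'\|_\infty+2\|f\|_\infty\|\rho'\|_1+\tfrac12\|\rho''\|_1\Big\}=O\Big(\frac{\ln\lambda}\lambda\Big). \tag{10}$$

*At the end of the pulse, to the same accuracy,*

$$a=e^{-\pi\mu}e^{\mathrm i\kappa^2\alpha},\qquad b=\sqrt{1-e^{-2\pi\mu}}\;e^{\mathrm i\beta}, \tag{11}$$

*where*

$$\alpha=L_+-L_-=\mathrm{p.v.}\!\int_{-1}^1\frac{\nu(x)}{x-y}\,dx,\qquad \beta=\Theta+\psi(y)-\frac\pi4-\gamma\mu+\eta(\mu)-\kappa^2(L_++L_-). \tag{12}$$

*Remark 2.* Equation (11) is a form of the adiabatic–impulse approximation [16]. Rigorous Landau–Zener formulas and the normal-form method behind the proof are also known [17–19]. A proof is included because we need the phases with an error that is uniform in offset, RF amplitude and pulse shape.

*Proof. Regularity.* Write $s=(x-y)m$, where $m^2=2\int_0^1\xi\,w(y+\xi(x-y))\,d\xi$. Then $dx/ds=m/w$. It follows that $f$ is uniformly $C^3$ on the interval occupied by the pulse, and $C^1$ on the whole line. The ends of this interval stay away from $0$ and $\infty$, since $|y|\le B$.

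Dividing by $s$ a function that vanishes at $0$ costs one derivative. Thus $\Phi$ is uniformly $C^3$ and $\rho$ is uniformly $C^2$ on the interval. On either side of it, $\rho$ is a bounded constant times $|s|^{\mathrm i\mu}/s$. So $\rho'$ is continuous and piecewise $C^1$, and all the norms in (10) are uniformly bounded.

*Phases outside the pulse.* For $s$ after (+) or before (−) the pulse,

$$\Phi(s)+\mu\ln(\sqrt\lambda|s|)=\lim_{\epsilon\to0}\Big[\int_{\pm s'>\epsilon}\frac{|f|^2}{|s'|}\,ds'+\mu\ln(\sqrt\lambda\,\epsilon)\Big]=\kappa^2L_\pm. \tag{13}$$

The last step uses $|f|^2ds/s=\kappa^2\nu(x)\,dx/(x-y)$, together with $s/(x-y)\to\sqrt{w(y)}$ as $x\to y$.

*Residual.* Put $h=1/\lambda$ and $k(s)=s/(s^2+h)$. Let $G$ be the first matrix in (9), with $\rho$ replaced by $\tilde\rho=\rho+\mathrm ihk\rho'$. The matrix

$$R=\mathrm iG'+GH_c-H_fG$$

is $\mathrm i$ times a matrix of the form of $\mathscr U$ in (2), so $\|R\|\le|R_{11}|+|R_{21}|$. Multiplying out gives

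$$R_{11}=-\Phi'e^{\mathrm i\Phi}-c\bar{\tilde\rho}-\bar f\tilde\rho,\qquad R_{21}=\sqrt\lambda\,e^{\mathrm i\lambda s^2/2}\big(ce^{-\mathrm i\Phi}-fe^{\mathrm i\Phi}-s\tilde\rho+\mathrm ih\tilde\rho'\big).$$

The definitions of $\rho$ and $\Phi$ imply $c\bar\rho+\bar f\rho=-\Phi'e^{\mathrm i\Phi}$. Also $1-sk=h/(s^2+h)$. Therefore

$$|R_{11}|\le2h\|f\|_\infty|k\rho'|,\qquad |R_{21}|\le h^{3/2}\Big(\frac{|\rho'|}{s^2+h}+|(k\rho')'|\Big).$$

Now $\int_{-1}^1|k|\,ds=\ln(1+\lambda)$, and $|k|\le1$ for $|s|\ge1$. Moreover $\|k\|_\infty=\tfrac12h^{-1/2}$, $\|k'\|_1=2h^{-1/2}$ and $\int ds/(s^2+h)=\pi h^{-1/2}$. Hence $\int\|R\|\,ds$ is at most (10) with $\tfrac52$ replaced by $2$.

*Comparison.* Let $V=G\mathscr De^{-\mathrm i\kappa^2L_-\sigma_z}$. By (6) and (13), $V$ tends to the identity as $s\to-\infty$. Furthermore,

$$\mathrm i(\mathscr U^\dagger V)'=\mathscr U^\dagger R\,\mathscr De^{-\mathrm i\kappa^2L_-\sigma_z}.$$

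Every factor on the right except $R$ is unitary, so $\|V-\mathscr U\|\le\int\|R\|\,ds$. Replacing $\tilde\rho$ by $\rho$ in $V$ costs at most $h\|\rho'\|_\infty/2$. This proves (9) and (10).

As $s\to+\infty$, $V$ tends to $e^{\mathrm i\kappa^2L_+\sigma_z}\mathscr S e^{-\mathrm i\kappa^2L_-\sigma_z}$, which gives (11) and (12). ∎

#### 2.2.3. Demo: two refocusing chirps of equal adiabaticity

The terms $\ell_\pm$ and $\eta$ depend on $\nu$ but not on $\Lambda$. If two upward sweeps, labelled 2 and 3, have the same profile $\nu(x)$ and constant $\psi$, these terms cancel:

$$2\beta_3-2\beta_2=2\Theta_3-2\Theta_2+\text{const}+2\kappa^2\nu(y)\ln\frac{\Lambda_2(y)}{\Lambda_3(y)}. \tag{14}$$

By (4), the $B_1$-independent phase profile of the pair is controlled by the difference $\Lambda_2-\Lambda_3$. By (14), its $B_1$-dependent profile is controlled by the ratio $\Lambda_2/\Lambda_3$. The two can be chosen separately at each frequency.

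## 3. Some applications

### 3.1. Broadband excitation

In the interaction frame, a pulse transforms $M_+=M_x+\mathrm iM_y$ into

$$\bar a^2M_+-b^2\bar M_++2\bar abM_z.$$

Four-step EXORCYCLE phase cycling [20] of a refocusing pulse selects the middle term exactly. We apply it to every refocusing pulse. Starting from $M_z=1$, the rotating-frame signal of a three-pulse sequence at time $T$ is then

$$M(y,\kappa)=2\bar a_1b_1\,\bar b_2^{\,2}\,b_3^2\,e^{\mathrm i\Omega T}. \tag{15}$$

Longer sequences follow by iterating $M_+\mapsto-b^2\bar M_+$.

#### 3.1.1. The limit of conventional sweeps

For $0<\kappa_1<\kappa_2$, define

$$\mathcal E=\inf_{P,Q}\ \sup_{|y|\le B,\ \kappa_1\le\kappa\le\kappa_2}\big|\arg M(y,\kappa)-P(y)-Q(\kappa)\big|,$$

using a continuous branch of the argument. This is the error left after the best correction $P$ of the spectrum, even when the zero-order phase $Q$ is readjusted at each $B_1$.

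**Theorem 2.** *Consider an excitation chirp (pulse 1) followed by any fixed number of refocusing chirps. Let all be admissible, with each $\nu_j$ bounded away from zero on the band. The delays, sweep directions and corrections $\psi_j$ are otherwise unrestricted. Let $\lambda$ be the smallest of the $\lambda_j$.*

*(a) If all $\nu_j$ and $\Lambda_j$ are even functions, then*

$$\mathcal E\ge\tfrac12(\kappa_2^2-\kappa_1^2)\max_{|y|\le B}|\alpha_1(y)|-O(\ln\lambda/\lambda).$$

*If also $\nu_1=\nu_e$ on the band and $\nu_1\le\nu_e$ elsewhere, then*

$$|\alpha_1(B)|\ge\nu_e\ln\frac{1+B}{1-B}.$$

*(b) If all pulses have constant amplitude and sweep rate on the band, with arbitrary profiles outside it, then $\mathcal E\ge\mathcal E_0-O(\ln\lambda/\lambda)$. The constant $\mathcal E_0>0$ depends only on the profiles $\nu_j$, the sweep directions, $B$, $\kappa_1$ and $\kappa_2$.*

*Proof.* By Theorem 1, $|M|$ is bounded below for large $\lambda$. Apart from terms independent of $\kappa$ and an error $O(\ln\lambda/\lambda)$,

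$$\arg M=\pm(\beta_1-\kappa^2\alpha_1)+2\sum_{j>1}\pm\beta_j,$$

with $y$ replaced by $-y$ for downward sweeps, according to (3). The double difference

$$\arg M(y,\kappa_2)-\arg M(y',\kappa_2)-\arg M(y,\kappa_1)+\arg M(y',\kappa_1) \tag{16}$$

is unaffected by $P$ and $Q$, so its modulus is at most $4\mathcal E$.

(a) The $\kappa$-dependent part of each $\beta_j$ is even in $y$, whereas $\alpha_1$ is odd. For $y'=-y$, the modulus of (16) is therefore $2(\kappa_2^2-\kappa_1^2)|\alpha_1(y)|+O(\ln\lambda/\lambda)$. For a flat-topped pulse,

$$-\alpha_1(y)=\nu_e\ln\frac{1+y}{1-y}+\int_B^1\big(\nu_e-\nu_1(x)\big)\frac{2y}{x^2-y^2}\,dx,$$

and the integral is non-negative for $y>0$.

(b) The terms $\eta$ and $\ln\Lambda_j$ now do not depend on $y$. To the stated accuracy, (16) equals $(\kappa_2^2-\kappa_1^2)[F(y)-F(y')]$. Here $F$ is the sum of one term $\pm2\ell_+[\nu_1]$ and terms $\pm2(\ell_++\ell_-)[\nu_j]$, each evaluated at $y$ or $-y$. Inside the band,

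$$\ell_\pm[\nu_j](y)=\nu_j(0)\ln(B\mp y)+\int_B^1\frac{\nu_j(\pm x)}{x\mp y}\,dx.$$

These functions continue analytically off the real axis. As $y\to\mathrm i\infty$, their imaginary parts tend to $\mp\pi\nu_j(0)/2$. The limits cancel for each refocusing pulse, leaving $|\operatorname{Im}F|\to\pi\nu_1(0)\ne0$.

If $F$ were constant on the band, its continuation would be a real constant. So $F$ is not constant, and we may take $\mathcal E_0=\tfrac14(\kappa_2^2-\kappa_1^2)(\max F-\min F)$. ∎

A 90° pulse has $\nu_e=\ln2/2\pi=0.1103$. For $B=0.8$ and $0.8\le\kappa\le1.2$, the floor in (a) is at least

$$0.4\,\nu_e\ln9=0.097\ \text{rad}>5.5^\circ.$$

The logarithm is the one found by Khaneja for rectangular linear chirps [7]. Theorem 2 shows that neither polynomial phase correction, nor adjustment of $\phi_0$ and $\delta_f$, nor further symmetric chirps can remove its dependence on $B_1$.

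#### 3.1.2. Excitation with tailored sweeps

Choose a smooth envelope $0\le E(x)\le1$, equal to 1 on the band, with $E=E'=0$ at $x=\pm1$. The three pulses sweep upwards, with constant $\psi_j$ and

$$\nu_1=\nu_eE^2,\qquad \nu_2=\nu_3=\nu_rE^2,\qquad p=2\nu_r/\nu_e>1.$$

Let $\ell(x)$ be a fixed smooth function on $[-1,1]$ that equals $\ell_+[E^2]$ on the band. Define $r(x)$ as the root, larger than $p/(p-1)$, of

$$r^p=2\lambda\,e^{\gamma+2\ell(x)}\,(r-1). \tag{17}$$

On that range, $r^p/(r-1)$ increases from a value below $ep$ to infinity. The root therefore exists and is unique whenever $2\lambda e^{\gamma+2\ell}\ge ep$.

The waveforms are given by (1), with

$$\Lambda_1=2(r-1)\lambda,\qquad \Lambda_2=r\lambda,\qquad \Lambda_3=\lambda. \tag{18}$$

Let $\tau_j$ be the pulse durations. As in CHORUS, pulse 2 follows pulse 1 directly, a delay $\tau_1/2$ precedes pulse 3, and acquisition begins at the end of pulse 3.

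**Theorem 3.** *For sufficiently large $\lambda$ and a suitable overall phase of pulse 1,*

$$M(y,\kappa)=M_0(\kappa)\,e^{\mathrm i\eta(\kappa^2\nu_e)}+O(\ln\lambda/\lambda), \tag{19}$$

*uniformly for $|y|\le B$ and $\kappa$ in any bounded range, where*

$$M_0(\kappa)=2e^{-\pi\kappa^2\nu_e}\sqrt{1-e^{-2\pi\kappa^2\nu_e}}\,\big(1-e^{-2\pi\kappa^2\nu_r}\big)^2.$$

*In particular, $\mathcal E=O(\ln\lambda/\lambda)$. The peak RF amplitude of the sequence is that of pulse 3, which is an ordinary linear chirp.*

*Proof. Admissibility.* As $\lambda\to\infty$, $r\to\infty$ uniformly in $x$. With $u=\ln r$, equation (17) reads

$$pu-\ln(e^u-1)=2\ell(x)+\text{const}.$$

Once $r\ge(p+1)/(p-1)$, the derivative of the left side with respect to $u$ is at least $(p-1)/2$, and its higher derivatives are bounded. By implicit differentiation, $u(x)-u(0)$ is bounded in $C^3$, uniformly in $\lambda$. The same then holds for $r/r(0)$, for $(r-1)/(r(0)-1)$ and for their reciprocals.

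All three pulses are thus admissible, and $\lambda_j\ge\lambda$ for large $\lambda$. Substituting (11) into (15) gives the modulus $M_0$, with an error $O(\ln\lambda/\lambda)$. By (12) and (14), the phase on the band is

$$\begin{aligned}\xi_+&=\Omega T+\beta_1-\kappa^2\alpha_1-2\beta_2+2\beta_3\\ &=\text{const}+\big[\Omega T+\Theta_1-2\Theta_2+2\Theta_3\big]+\eta(\kappa^2\nu_e)-\kappa^2\nu_e\big[\gamma+\ln\Lambda_1+2\ell-p\ln r\big].\end{aligned} \tag{20}$$

*The $B_1$-dependent bracket.* The last bracket in (20) vanishes identically, by (17) and (18).

*The timing bracket.* By (4), the derivative of the first bracket with respect to $\Omega$ is $T-t_1+2t_2-2t_3$, where $t_j$ is the passage time of pulse $j$.

Equation (18) gives $\Lambda_1-2\Lambda_2+2\Lambda_3=0$ on all of $[-1,1]$. Hence $\tau_2=\tau_3+\tau_1/2$, and the passage times in this derivative may be replaced by the starting times $0$, $\tau_1$ and $\tfrac32\tau_1+\tau_2$. With $T=\tfrac32\tau_1+\tau_2+\tau_3$, the derivative equals $\tau_3+\tau_1/2-\tau_2=0$.

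The first bracket is therefore constant, and it is absorbed into $\psi_1$. This proves (19).

*Peak amplitude.* By (1), the squared amplitudes of pulses 1, 2 and 3 at each $x$ are in the ratio $[p(r-1)]^{-1}:r^{-1}:1$. Both of the first two numbers are below 1, because $r>p/(p-1)$. ∎

The leading term of (19) is independent of offset in both amplitude and phase. The same is therefore true of the signal from a sample with any bounded distribution of $B_1$.

For a 90° pulse, (7) bounds the remaining phase by $5.4\times10^{-4}\kappa^6$ rad, which is below 0.1° for $\kappa\le1.2$. Even this can be cancelled. By (3), the mirrored sequence gives $-\overline{M(-y,\kappa)}$. Half the difference of the two signals is $M_0\cos\eta+O(\ln\lambda/\lambda)$, whose leading term is real.

*Remark 3.* The total duration is $T=(4\bar r-2)\tau_3$, where $\bar r$ is the mean of $r$ over $[-1,1]$. It follows from (17) that $r$ grows like $\lambda^{1/(p-1)}$, or $\lambda^{0.046}$ for a 90° pulse and $\mathcal Q=5$.

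If only the roll matters, $2\lambda e^\gamma$ in (17) may be replaced by a sufficiently large fixed constant $C$. Then $T/\tau_3$ does not depend on $\lambda$, and (20) acquires only the offset-independent term $-\kappa^2\nu_e\ln(2\lambda e^\gamma/C)$. We still have $\mathcal E=O(\ln\lambda/\lambda)$.

#### 3.1.3. Example: a 300 kHz sweep

Take the last pulse used in [8], with $\Delta F=300$ kHz, $\tau_3=1$ ms and $\mathcal Q=5$. Then $\lambda=471$, $\nu_r=1.25$ and $p=22.7$, and the root of (17) exists wherever $e^\ell\ge0.2$.

For narrow ramps, $\ell(y)\approx\ln(1-y)$, which gives:

| $y$ | −0.5 | 0 | 0.5 |
|---|---|---|---|
| $r$ from (17) | 1.38 | 1.32 | 1.22 |
| $\tau_2/\tau_3$ in [8] | 1.25 | 1.25 | 1.25 |

On the band $\ell<\ln2$, and its extension can be chosen to respect this bound. Then $r<1.42$ and $T<3.7$ ms, compared with 3 ms in [8] at the same peak amplitude.

### 3.2. Broadband rotation

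A universal rotation also requires cancelling the phase acquired *before* the passage of pulse 1. This is done by a second refocusing pair, labelled $3'$ and $2'$, with adiabaticity $\nu_rE^2$.

Let $\ell^*$ be a fixed smooth function on $[-1,1]$ that equals $\ell_-[E^2]$ on the band, and put

$$r^*=r\,e^{2(\ell^*-\ell)/p},\qquad \Lambda_{3'}=\lambda\,\frac{r-1}{r^*-1},\qquad \Lambda_{2'}=r^*\Lambda_{3'}. \tag{21}$$

The five upward sweeps are applied in the order $3',2',1,2,3$. A delay $\tau_1/2$ separates the members of each pair. No phase cycling is used.

**Theorem 4.** *Let $\varphi$ be any angle. For sufficiently large $\lambda$ and suitable overall phases of pulses $3$ and $3'$, the rotating-frame propagator of the sequence differs in norm from*

$$\exp\!\big\{-\mathrm i\theta\,[I_x\cos(\varphi+\eta)+I_y\sin(\varphi+\eta)]\big\},\qquad \cos\frac\theta2=e^{-\pi\kappa^2\nu_e},\quad \eta=\eta(\kappa^2\nu_e),$$

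*by at most $4\sqrt2\,e^{-\pi\kappa^2\nu_r}+O(\ln\lambda/\lambda)$. This holds uniformly for $|y|\le B$ and $\kappa$ in any bounded range.*

*Proof.* The ratio $r^*/r$ is a fixed smooth positive function. The new pulses are therefore admissible for large $\lambda$, with $\lambda_{3'}$ and $\lambda_{2'}$ at least a constant times $\lambda$. We may replace all five propagators by their closed forms (11).

Next replace each refocusing propagator by the perfect inversion with $(a,b)=(0,e^{\mathrm i\beta})$. Each replacement costs

$$\sqrt{|a|^2+(1-|b|)^2}\le\sqrt2\,|a|=\sqrt2\,e^{-\pi\kappa^2\nu_r}.$$

These errors add, since all the factors are unitary.

Write $Z(\xi)=e^{-\mathrm i\xi I_z}$. Inversion $i$ followed by inversion $j$ equals $-Z(2\beta_j-2\beta_i)$. Pulse 1 equals

$$Z(\beta_1-\kappa^2\alpha_1)\,e^{-\mathrm i\theta I_y}\,Z(-\beta_1-\kappa^2\alpha_1).$$

If the sequence starts at $T_0$, its rotating-frame propagator becomes $Z(\xi_+)e^{-\mathrm i\theta I_y}Z(-\xi_-)$. Here $\xi_+$ is given by (20), and

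$$\begin{aligned}\xi_-&=\Omega T_0+\beta_1+\kappa^2\alpha_1-2\beta_{2'}+2\beta_{3'}\\ &=\text{const}+\big[\Omega T_0+\Theta_1-2\Theta_{2'}+2\Theta_{3'}\big]+\eta-\kappa^2\nu_e\big[\gamma+\ln\Lambda_1+2\ell^*-p\ln r^*\big].\end{aligned}$$

The last bracket vanishes by (17), (18) and (21). Also $\Lambda_1-2\Lambda_{2'}+2\Lambda_{3'}=0$, so the derivative of the first bracket with respect to $\Omega$ is $\tau_{3'}+\tau_1/2-\tau_{2'}=0$.

Both $\xi_+$ and $\xi_-$ thus equal $\eta$ plus a constant. Choosing the phases of pulses $3$ and $3'$ so that $\xi_\pm=\varphi-\pi/2+\eta$ gives the stated rotation. ∎

Within this error, the block acts across the whole band as an on-resonance hard pulse. Any nominal flip angle below 180° is obtained by choosing $\nu_e$.

The shift $\eta$ is common to all blocks with the same $\nu_e$, so composite pulses built from equal flip angles carry over, conjugated by $Z(\eta)$. For example, the BB1 90° pulse [21], written as nine 90° blocks, reduces the effect of the flip-angle error to $O(|\theta-\pi/2|^3)$. The remainders of Theorem 4 add over the nine blocks.

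## 4. Conclusion

The dynamics of a spin-½ during a smooth chirp were expressed in closed form with a uniform error bound. The expression shows that the $B_1$-dependent phase roll of CHORUS cannot be removed by symmetric chirps or by flat-topped linear chirps, whatever slowly varying phase correction is added. Varying the ratio of the two refocusing sweep rates according to (17) removes the roll at all RF amplitudes simultaneously. One more refocusing pair turns the sequence into a universal rotation.

These guarantees are asymptotic in the time–bandwidth product. The remainder (10) has not been evaluated for the 300 kHz example, and its constants grow near the edge of the sweep. The three-pulse sequence keeps the amplitude response to $B_1$ of CHORUS. No claim is made that it is shorter than numerically optimised pulses, and coupled spins, including the PSYCHE element studied in [8], are not treated.
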